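# A Bayesian Information Criterion with a Uniformly Bounded Error for Linear Mixed Models with Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

The Bayesian information criterion (BIC) is meant to approximate $-2$ times the log marginal likelihood with a bounded error. For two-level nested models, Cho, Wu, and Naveiras (2022) derived a penalty for this purpose from the information matrix, treating full-rank and singular random effect covariance matrices separately. They left open nearly singular matrices, higher-level nesting, and cross-classification. In this study, we obtain a criterion whose error is bounded in probability for every Gaussian linear mixed model, with no condition on the design and uniformly up to the boundary of the parameter space. Its penalty is an integral, which we reduce to a closed form for approximately balanced nested and crossed designs. For two-level designs with $q$ random effects and $m$ cluster-level regressors, the closed form is valid as soon as the number of clusters exceeds $2q+m$, and this threshold cannot be lowered.

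## 1 Introduction

The BIC (Schwarz, 1978) adds $K\log N$ to the deviance of a model with $K$ parameters. In a multilevel model, different parameters are estimated at different rates, so no single $N$ is appropriate. Pauler (1998) assigned a separate sample size to each fixed effect. Pauler, Wakefield, and Kass (1999) corrected the Laplace approximation for variance components on the boundary. Other penalties were proposed by Jones (2011), Delattre, Lavielle, and Poursat (2014), and Shen and González (2021). Ramirez et al. (2026) added the log-determinant of the information matrix to the penalty.

The closest work is that of Cho et al. (2022). For $J$ clusters of size $n$, with both tending to infinity, they obtained the penalty $K_1\log n+K\log J$. The integer $K_1$ depends on the rank of the true random effect covariance matrix $\Psi$. Their derivation takes the Laplace approximation as given and evaluates the order of the information determinant. For nearly singular $\Psi$, they suggested that $K_1$ lies between its two extreme values.

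Related theory addresses estimation and testing. Lyu, Sisson, and Welsh (2024) and Jiang, Wand, and Ghosh (2024) studied maximum likelihood (ML) estimation with crossed random effects at interior parameters. Ekvall and Bottai (2025) and Shedden and Ekvall (2026) obtained approximations for score statistics that are uniform near the boundary. In singular learning theory, the penalty depends on the true parameter (Watanabe, 2009; Drton & Plummer, 2017), and the expansions are pointwise in that parameter. We know of no earlier expansion of the marginal likelihood of a mixed model that is uniform in both the design and the parameter.

The purpose of this paper is to prove such an expansion and to determine when it has a closed form. For a two-level model, the resulting penalty is

$$\log|I+X'\hat V^{-1}X|+\log N+\frac{q(q+1)}2\log J-(q+1)\log\Big|\hat\Psi+\frac{\hat\sigma^2}{\bar n}I\Big|,$$

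where $\bar n=N/J$ and $\hat V$ is the fitted covariance matrix of the response. It does not require the rank of $\Psi$, and it remains valid when $J$ or $\bar n$ is bounded.

Section 2 introduces the setting. Section 3 derives a criterion for arbitrary designs (Theorem 1). Section 4 expresses it through the information matrix (Theorem 2). Section 5 treats nested and crossed designs (Theorem 3). Section 6 establishes the threshold for two-level designs (Theorem 4). Section 7 discusses the scope of the results.

## 2 Bayesian Information Criterion (BIC)

We consider the model

$$y\sim N(X\beta,V(\rho)),\qquad \beta\in\mathbb R^p,\quad \rho\in\mathcal P\subset\mathbb R^d .$$

Here $\mathcal P$ is convex with nonempty interior, and $V$ is a linear map into the symmetric $N\times N$ matrices that is positive definite on $\mathcal P$. This includes every linear mixed model

$$V=\sigma^2I+\sum_l Z_l(I_{J_l}\otimes\Psi_l)Z_l',\qquad \sigma^2>0,\quad\Psi_l\succeq0,$$

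with $\rho$ collecting $\sigma^2$ and the elements of the $\Psi_l$. It also includes Toeplitz and unstructured error covariance matrices.

Write $\vartheta=(\beta,\rho)$, $K=p+d$, and $\ell(\vartheta)=\log f(y|\vartheta)$. The marginal likelihood is $f(y)=\int f(y|\vartheta)\pi(\vartheta)\,d\vartheta$. The data are generated under $\vartheta_0=(\beta_0,\rho_0)$. We use $|\cdot|$ for a determinant, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. The following assumption is made throughout.

**(P)** For a constant $M\ge2$, we have $\|\vartheta_0\|\le M$. The prior density is at least $1/M$ at all parameter points within distance $1/M$ of $\vartheta_0$, and
$$\pi(\beta,\rho)\le M(1+\|\beta\|)^{-p-1}(1+\|\rho\|)^{-K-1}.$$

Positive constants $c,C$ depend only on $K$, $M$, and any other constants named in a statement. The notation $a\asymp b$ means $cb\le a\le Cb$, in the semidefinite order for matrices. **All $O_p(1)$ terms are uniform:** their tail probabilities tend to zero at a rate depending only on these constants, and not on $N$, the design, or $\vartheta_0$.

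For $\lambda>-1$, let

$$g(\lambda)=\frac{\lambda}{1+\lambda},\qquad \phi(\lambda)=\tfrac12\{\log(1+\lambda)-g(\lambda)\}.$$

For a symmetric matrix $H\succ-I$, the quantity $D(H)=\operatorname{tr}\phi(H)$ is the Kullback–Leibler divergence $\mathrm{KL}\{N(0,I)\,\|\,N(0,I+H)\}$. Define

$$H_\rho(\delta)=V(\rho)^{-1/2}V(\delta)V(\rho)^{-1/2},\qquad w_\rho(\delta)=e^{-D(H_\rho(\delta))}\,|I+X'V(\rho+\delta)^{-1}X|^{-1/2},$$

$$\Omega(\rho)=\int_{\delta\in\mathcal P-\rho,\ \|\delta\|\le1}w_\rho(\delta)\,d\delta. \tag{1}$$

The penalty will be $-2\log\Omega$. It depends on neither the response nor the prior.

In Sections 3 and 4, we replace $y$ by $z=V_0^{-1/2}(y-X\beta_0)\sim N(0,I)$, where $V_0=V(\rho_0)$, and transform $X$ and $V$ accordingly. This changes neither $\Omega$ nor any likelihood ratio. Put $H=H_{\rho_0}(\rho-\rho_0)$ and $\mu=X(\beta-\beta_0)$. Then

$$\ell(\vartheta)-\ell(\vartheta_0)=\Lambda(H)+\mu'(I+H)^{-1}z-\tfrac12\mu'(I+H)^{-1}\mu, \tag{2}$$

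where $\Lambda(H)=-D(H)+\tfrac12\{z'g(H)z-\operatorname{tr}g(H)\}$ is the log density ratio of $N(0,I+H)$ to $N(0,I)$.

We will often use the following fact. The spectral and Frobenius norms of $V^{-1/2}\Delta V^{-1/2}$ do not increase when $V$ increases, or when the same rows and columns are deleted from $V$ and $\Delta$. In both cases the matrix is multiplied by a contraction on the left and by its transpose on the right.

## 3 BIC for an Arbitrary Design

As in the theory of posterior concentration, we bound the marginal likelihood from below by Jensen's inequality and from above by a test (Barron, 1998; Ghosal, Ghosh, & van der Vaart, 2000). The main task is to make the two bounds agree up to a constant factor for every design.

### 3.1 Rescaling the Covariance Parameters

Because $\lambda\phi'(\lambda)=g(\lambda)^2/2$, for $0<t\le1$,

$$D(H)-D(tH)=\frac12\int_t^1\|g(uH)\|_F^2\,\frac{du}{u}\ \ge0. \tag{3}$$

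For $\delta\in\mathcal P-\rho$, we also have $V(\rho+t\delta)\succeq tV(\rho+\delta)$. With $H=H_\rho(\delta)$, it follows that

$$w_\rho(t\delta)\ge t^{p/2}e^{D(H)-D(tH)}w_\rho(\delta). \tag{4}$$

Let $\mathcal D_\varepsilon(\rho)=\{\varepsilon\delta:\delta\in\mathcal P-\rho,\ \|\delta\|\le1\}$. Convexity of $\mathcal P$ and a change of variables give, for $\varepsilon\le1\le R$,

$$\int_{\mathcal D_\varepsilon(\rho)}w_\rho\ge\varepsilon^{d+p/2}\,\Omega(\rho),\qquad \int_{\delta\in\mathcal P-\rho,\ \|\delta\|\le R}w_\rho\le R^{d+p/2}\,\Omega(\rho). \tag{5}$$

Now let $\varepsilon\le1/2$, and let $Q$ be the distribution on $\mathcal D_\varepsilon(\rho)$ with density proportional to $w_\rho$. On this set $H\succeq-I/2$. For $\lambda\ge-1/2$ and $u\in[1/2,1]$, we have $g(u\lambda)^2\ge g(\lambda)^2/16$. Equations 3 and 4 therefore give $e^{c\|g(H)\|_F^2}w_\rho(\delta)\le2^{p/2}w_\rho(\delta/2)$. Integrating, we obtain $\int e^{c\|g(H)\|_F^2}dQ\le2^{d+p/2}$, and hence

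$$\int\|g(H_\rho(\delta))\|_F^2\,dQ\le C. \tag{6}$$

### 3.2 A Uniform Bound on the Likelihood Ratio

**Lemma 1.** *Let $\mathcal H$ be a linear space of symmetric $N\times N$ matrices of dimension at most $k$, and let $s=e^{64k}$. Define*

$$T=\sup\{\Lambda(H)+D(H/s):H\in\mathcal H,\ H\succeq-I/2\}.$$

*Then $P(T>x)\le C_k/x$ for $x\ge1$, where $C_k$ depends only on $k$.*

*Proof.* Constants in this proof depend only on $k$. Put $D_s(H)=D(H)-D(H/s)$. By Equation 3, an eigenvalue $\lambda>s$ contributes at least $(\log s)/8=8k$ to $D_s$. An eigenvalue in $[-1/2,s]$ contributes at least $c\lambda^2$.

It suffices to bound the supremum over $\|H\|\le R$ uniformly in $R$. For $a=1,2,4,\ldots$, consider the compact set

$$\mathcal S_a=\{H\in\mathcal H:H\succeq-I/2,\ \|H\|\le R,\ D_s(H)\le a\}.$$

Choose a basis $H_1,H_2,\ldots$ of its span, consisting of elements of $\mathcal S_a$ and having maximal absolute determinant (Auerbach's construction). By Cramer's rule, every $H\in\mathcal S_a$ equals $\sum c_iH_i$ with all $c_i\in[-1,1]$.

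Let $U$ be the span of the eigenvectors of the $H_i$ whose eigenvalues exceed $s$. Its dimension $u$ is at most $a/8$. The compression $S_i$ of $H_i$ to $U^\perp$ satisfies $\|S_i\|\le s$ and $\|S_i\|_F^2\le Ca$. Thus the compression $S=\sum c_iS_i$ of $H$ has spectrum in $[-1/2,ks]$, and $\|S\|_F^2\le Ca$.

Split $z=(z_1,z_2)$ along $U\oplus U^\perp$. The Schur complement formula gives $z'(I+H)^{-1}z\ge z_2'(I+S)^{-1}z_2$. Cauchy interlacing, together with $g\ge-1$ on $[-1/2,\infty)$, gives $\operatorname{tr}g(H)\ge\operatorname{tr}g(S)-u$. Therefore

$$z'g(H)z-\operatorname{tr}g(H)\le\|z_1\|^2+u+z_2'g(S)z_2-\operatorname{tr}g(S).$$

Write $g(x)=x-x^2/(1+x)$ and approximate $1/(1+x)$ from below by a polynomial. This yields a polynomial $P$ with $g(x)\le P(x)\le g(x)+\eta x^2$ on $[-1/2,ks]$. We choose $\eta$, depending only on $k$, so that $\eta\|S\|_F^2\le a/4$.

Since $P(0)=0$, the matrix $P(S)$ is a combination, with bounded coefficients, of a bounded number of nonempty products $\Pi$ of the $S_i$. Each product has $\|\Pi\|_F^2\le Ca$. Consequently, for all $H\in\mathcal S_a$,

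$$z'g(H)z-\operatorname{tr}g(H)\le\frac a2+Y_a,\qquad Y_a=(\|z_1\|^2-u)_++C\sum_\Pi\big|z_2'\Pi z_2-\operatorname{tr}\Pi\big|,$$

and $EY_a^2\le Ca$.

Every $H$ satisfies either $D_s(H)\le1$ or $a/2<D_s(H)\le a$ for some $a\ge2$. Hence

$$2\{\Lambda(H)+D(H/s)\}=z'g(H)z-\operatorname{tr}g(H)-2D_s(H)\le1+\sup_a(Y_a-a/2).$$

By Chebyshev's inequality, the last supremum exceeds $x$ with probability at most $\sum_aCa/(x+a/2)^2\le C/x$. ∎

The next lemma removes the restriction $H\succeq-I/2$ by passing to a midpoint, a familiar device for convex models (van de Geer, 2000).

**Lemma 2.** *Let $H\in\mathcal H$ with $H\succ-I$, and put $\xi=(I+H)^{-1/2}z$. If $G$ is symmetric with $G\preceq I/2$ and $\|G\|_F\le R$, then*

$$E\Big[1\{T\le t\}\,e^{\Lambda(H)+(\xi'G\xi-\operatorname{tr}G)/2}\Big]\le C_R\,e^{t-D(H/2s)}.$$

*Proof.* On $\{T\le t\}$, we have $1\le e^{t-D(H/2s)-\Lambda(H/2)}$. Under the weight $e^{\Lambda(H)}$, the vector $\xi$ is standard normal. Work in an eigenbasis of $H$, with eigenvalues $\lambda_i$. Multiplying the density of $\xi$ by $e^{-\Lambda(H/2)}$ gives $\prod_i(1-\chi_i^2/2)^{1/2}$ times the $N(0,\Sigma)$ density, where $\Sigma$ is diagonal and

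$$\Sigma_{ii}=\frac{2+\lambda_i}{1+(1+\lambda_i)^2}\le\frac54,\qquad \chi_i^2=\frac{\lambda_i^2}{1+(1+\lambda_i)^2}\ge(\Sigma_{ii}-1)^2.$$

The matrix $\tilde G=\Sigma^{1/2}G\Sigma^{1/2}$ satisfies $\tilde G\preceq\frac58I$, so $|I-\tilde G|^{-1/2}\le\exp(\tfrac12\operatorname{tr}\tilde G+CR^2)$. Also $\operatorname{tr}\tilde G-\operatorname{tr}G\le R\|\chi\|$. The expectation is therefore at most

$$e^{t-D(H/2s)}\exp\big(-\|\chi\|^2/4+R\|\chi\|/2+CR^2\big).$$

The second factor is bounded in $\chi$. ∎

From now on, $\mathcal H$ is the span of $XX'$ and the matrices $H_{\rho_0}(\delta)$, so that $k=d+1$.

### 3.3 The Marginal Likelihood

*Lower bound.* Take $\varepsilon=1/(2M)$. Restrict the integral defining $f(y)$ to $\delta=\rho-\rho_0\in\mathcal D_\varepsilon(\rho_0)$ and, given $\delta$, to the ellipsoid

$$(\beta-\beta_0)'\{I+X'V(\rho)^{-1}X\}(\beta-\beta_0)\le\varepsilon^2.$$

The prior density is at least $1/M$ on this region. In Equation 2, the term linear in $\mu$ averages to zero over the ellipsoid, and the quadratic term is at least $-1/2$. Jensen's inequality and Equation 5 give

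$$\log\frac{f(y)}{f(y|\vartheta_0)}\ge\log\Omega(\rho_0)-C+\frac12\int\{z'g(H)z-\operatorname{tr}g(H)\}\,dQ.$$

The last term has mean zero, and its variance is bounded by Equation 6.

*Upper bound.* Let $\delta\in\mathcal P-\rho_0$, $H=H_{\rho_0}(\delta)$, and $\tau\ge1$. Adding $\tau XX'/2s$ to $W=I+H/2s\succeq I/2$ increases its log-determinant by $\log|I+\tau X'W^{-1}X/2s|$. It decreases the trace of the inverse by at most $2p$, because the change in the inverse has rank at most $p$ and norm at most 2. Thus

$$e^{-D((H+\tau XX')/2s)}\le C\,w_{\rho_0}(\delta/2s). \tag{7}$$

Let $\varphi_\tau$ be the $N(0,\tau I_p)$ density. Then

$$(1+\|\beta\|)^{-p-1}\le C\int_1^\infty\varphi_\tau(\beta-\beta_0)\,\tau^{-3/2}d\tau,$$

as is seen by integrating over $\tau$ between $1+\|\beta-\beta_0\|^2$ and twice that value. Integrating out $\beta$ gives

$$\frac{f(y)}{f(y|\vartheta_0)}\le C\int_{\mathcal P-\rho_0}\int_1^\infty e^{\Lambda(H+\tau XX')}\,\tau^{-3/2}(1+\|\delta\|)^{-K-1}\,d\tau\,d\delta.$$

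Lemma 2 with $G=0$ and Equation 7 now yield

$$E\Big[1\{T\le t\}\frac{f(y)}{f(y|\vartheta_0)}\Big]\le Ce^t\int_{\mathcal P-\rho_0}w_{\rho_0}(\delta/2s)(1+\|\delta\|)^{-K-1}d\delta\le Ce^t\,\Omega(\rho_0).$$

The last step applies Equation 5 on dyadic shells. Lemma 1 and Markov's inequality, combined with the lower bound, give

$$\log f(y)=\ell(\vartheta_0)+\log\Omega(\rho_0)+O_p(1). \tag{8}$$

### 3.4 Removing the True Parameter

Fix a parameter point $\vartheta=(\beta,\rho)$ with $\|\vartheta\|\le M$. By Equations 5 and 6 and Markov's inequality, $\Omega(\rho)$ is at most $C$ times the integral of $w_\rho$ over those $\delta\in\mathcal D_{1/4}(\rho)$ with $\|g(H_\rho(\delta))\|_F\le R_0$. Here $R_0$ depends only on $K$.

For such a $\delta$, write $\rho_1=\rho+\delta$, $V=V(\rho)$, $V_1=V(\rho_1)$, and $\tilde V_1=V_1+XX'$. The matrix $G_0=V_1^{-1/2}(V-V_1)V_1^{-1/2}$ has the same eigenvalues as $-g(H_\rho(\delta))$, and $V\preceq\frac43V_1$. Hence

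$$G=\tilde V_1^{-1/2}(V-V_1)\tilde V_1^{-1/2}\quad\text{satisfies}\quad\|G\|_F\le R_0,\quad G\preceq I/3.$$

By the definition of $w_\rho$,

$$f(y|\vartheta)\,w_\rho(\delta)=(2\pi)^{-N/2}|\tilde V_1|^{-1/2}\exp\{-\tfrac12(z-\mu)'V^{-1}(z-\mu)-\tfrac12\operatorname{tr}G_0\}.$$

The matrix $I-V_1^{1/2}\tilde V_1^{-1}V_1^{1/2}$ has rank at most $p$ and norm at most 1. Therefore $\operatorname{tr}G_0$ and $\operatorname{tr}G$ differ by at most $\sqrt p\,R_0$. With $\xi=\tilde V_1^{-1/2}z$, we also have

$$(z-\mu)'V^{-1}(z-\mu)+\|\beta-\beta_0\|^2\ge z'(V+XX')^{-1}z=\xi'(I+G)^{-1}\xi\ge\xi'(I-G)\xi.$$

It follows that

$$\frac{f(y|\vartheta)\,w_\rho(\delta)}{f(y|\vartheta_0)}\le C\,e^{\Lambda(\tilde V_1-I)}\,Y(\rho_1),\qquad Y(\rho_1)=\sup_G e^{(\xi'G\xi-\operatorname{tr}G)/2}.$$

The supremum is over the matrices $G$ in the linear space $\tilde V_1^{-1/2}V(\mathbb R^d)\tilde V_1^{-1/2}$ with $\|G\|_F\le R_0$ and $G\preceq I/3$. The right side depends on $\rho_1$ but not on $\vartheta$.

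Cover this set of matrices by a bounded number of cubes of Frobenius diameter $1/6$, each meeting the set. The exponent is linear in $G$, so $Y(\rho_1)$ is at most the sum of the values at the vertices. Lemma 2 applies to every vertex. Integrating over $\rho_1\in\mathcal P$ with $\|\rho_1-\rho_0\|\le2M+1$, and using Equations 7 and 5, we obtain

$$E\Big[1\{T\le t\}\sup_{\|\vartheta\|\le M}\frac{f(y|\vartheta)\,\Omega(\rho)}{f(y|\vartheta_0)}\Big]\le Ce^t\,\Omega(\rho_0). \tag{9}$$

The supremum is also at least $\Omega(\rho_0)$, its value at $\vartheta_0$.

### 3.5 Summary

Equations 8 and 9, with Lemma 1, prove the main result.

**Theorem 1.** *Define*

$$\mathrm{BIC}_\Omega=\inf_{\|\vartheta\|\le M}\{-2\log f(y|\vartheta)-2\log\Omega(\rho)\}.$$

*Under (P), for every $N$ and every design,*

$$-2\log f(y)=-2\log f(y|\vartheta_0)-2\log\Omega(\rho_0)+O_p(1)=\mathrm{BIC}_\Omega+O_p(1).$$

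*The remainders are uniform, with constants depending only on $K$ and $M$.*

No balance, rank, identifiability, or growth condition is imposed.

## 4 BIC in Terms of the Information Matrix

The information matrix $A(\rho)$ of the covariance parameters is given by $\delta'A(\rho)\delta=\frac12\|H_\rho(\delta)\|_F^2$. Define the *effective number of clusters* $J_{\rm eff}$ as the largest $r$ such that

$$\|H_\rho(\delta)\|_F^2\ge r\|H_\rho(\delta)\|^2\qquad\text{for all }\rho\in\mathcal P,\ \delta\in\mathbb R^d.$$

The same ratio of norms controls the normal approximation of the score in Ekvall and Bottai (2025). In this section we assume $A(\rho_0)\succeq I/M$.

### 4.1 The Penalty Term

Let $v(\rho)$ be the volume of $\{\delta\in\mathcal P-\rho:\|H_\rho(\delta)\|_F\le1\}$, and put

$$\tilde\Omega(\rho)=v(\rho)\,|I+X'V(\rho)^{-1}X|^{-1/2}.$$

By convexity, changing the radius from 1 to $R$ multiplies the volume by at most $R^d$ when $R\ge1$, and by at least $R^d$ when $R\le1$. Integrating $e^{-\delta'A\delta/2}$ over $\mathcal P-\rho$ therefore gives

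$$v(\rho)\asymp\omega(\rho)|A(\rho)|^{-1/2},\qquad\omega(\rho)=P\{N(\rho,A(\rho)^{-1})\in\mathcal P\}. \tag{10}$$

The factor $\omega$ is a boundary correction of the kind introduced by Pauler et al. (1999).

Write $H=H_{\rho_0}(\delta)$. If $\|H\|_F\le1/M$, then $\|\delta\|\le1$, $D(H)\le C$, and $V(\rho_0+\delta)\asymp V_0$. Hence

$$\Omega(\rho_0)\ge c\,\tilde\Omega(\rho_0). \tag{11}$$

Conversely, suppose that $J_{\rm eff}\ge r=2d+p+1$, and put $F=\|H\|_F$. All eigenvalues of $H$ are at most $F/\sqrt r$. The function $\phi(\lambda)/\lambda^2=\frac12\int_0^1u(1+u\lambda)^{-2}du$ is decreasing, so $D(H)\ge r\phi(F/\sqrt r)$. Since also $V(\rho_0+\delta)\preceq(1+F)V_0$,

$$w_{\rho_0}(\delta)\le C(1+F)^{-(r-p)/2}\,|I+X'V_0^{-1}X|^{-1/2}.$$

The exponent $(r-p)/2$ exceeds $d$. Summing over dyadic values of $F$ gives $\Omega(\rho_0)\asymp\tilde\Omega(\rho_0)$.

### 4.2 The ML Estimate

Let $x_i$ be the logarithms of the eigenvalues of $I+H$, and let $t=\max_i\lvert x_i\rvert$. We measure the distance from $\vartheta$ to $\vartheta_0$ by

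$$\zeta(\vartheta)=\max\{e^t,\|\mu\|,\|H\|_F\}.$$

Gradients are taken with respect to $(\mu,H)$, in the norm $(\|\mu\|^2+\|H\|_F^2)^{1/2}$. The quadratic form $(z-\mu)'V^{-1}(z-\mu)$ is jointly convex in $(\mu,V)$. Thus, for any two parameter points,

$$\ell(\vartheta_1)\le\ell(\vartheta)+\langle\nabla\ell(\vartheta),\vartheta_1-\vartheta\rangle+\tfrac12\sum_i\{\lambda_i-\log(1+\lambda_i)\}, \tag{12}$$

where the $\lambda_i$ are the eigenvalues of $H_\rho(\rho_1-\rho)$.

The next lemma uses the classical combination of Hellinger affinity and a net (Ibragimov & Has'minskii, 1981).

**Lemma 3.** *If $J_{\rm eff}\ge84K$, then $\sup\{\zeta(\vartheta):\ell(\vartheta)\ge\ell(\vartheta_0)\}=O_p(1)$.*

*Proof.* Put $a=6K+1$ and $r=84K\ge12a$. The Gaussian affinity formula gives

$$\alpha(\vartheta):=Ee^{\{\ell(\vartheta)-\ell(\vartheta_0)\}/2}\le\exp(-e^{-t}\|\mu\|^2/8)\prod_i\cosh(x_i/2)^{-1/2}.$$

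We first show that $\alpha\le C\zeta^{-a}$. This is immediate if $t=0$. Otherwise, put $\tilde\lambda_i=e^{x_i}-1$ if some $x_i$ equals $t$, and $\tilde\lambda_i=e^{-x_i}-1$ if none does. These are the eigenvalues of $H_{\rho_0}(\rho-\rho_0)$ or of $H_\rho(\rho_0-\rho)$, respectively. Their largest absolute value is $\eta=e^t-1$, so $n_*=\sum\tilde\lambda_i^2/\eta^2\ge r$.

We have $\cosh^2(x_i/2)\ge1+\tilde\lambda_i^2e^{-t}/4$. Concavity of the logarithm then gives $\prod_i\cosh(x_i/2)\ge\cosh(t/2)^{n_*}$. With $Y=n_*\eta^2e^{-t}$, we have both

$$\cosh(t/2)^{-n_*/4}=\Big(1+\frac Y{4n_*}\Big)^{-n_*/8}\le\Big(1+\frac Y{4r}\Big)^{-r/8}\le C(1+Y)^{-a/2}$$

and $\cosh(t/2)^{-n_*/4}\le Ce^{-3at/2}$. Finally, $\|H\|_F\le e^t\eta\sqrt{n_*}$, so

$$\zeta\le e^{3t/2}(1+Y)^{1/2}(1+e^{-t}\|\mu\|^2)^{1/2}.$$

These bounds give $\alpha\le C\zeta^{-a}$.

For $R\ge2$, choose an $R^{-5}$-net inside the shell $R\le\zeta<2R$, with at most $CR^{6K}$ points. At a net point, the derivative of $\ell$ in a unit direction $(\mu_1,\Delta)$ is

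$$\mu_1'V^{-1}(z-\mu)+\tfrac12(z-\mu)'V^{-1}\Delta V^{-1}(z-\mu)-\tfrac12\operatorname{tr}(V^{-1}\Delta).$$

Its $L^2$ norm is at most $CR^4$. Indeed, $\|V^{-1}\|$, $\|\mu\|$, and $\|H\|_F$ are at most $2R$, and the trace terms in its mean combine to $-\frac12\operatorname{tr}(\Delta V^{-1}HV^{-1})$. For a quadratic polynomial in Gaussian variables, the $L^a$ norm is at most $a-1$ times the $L^2$ norm (Janson, 1997, Chapter 5). Hence $P(\|\nabla\ell\|>R^5)\le CR^{-a}$.

Suppose some point of the shell has $\ell\ge\ell(\vartheta_0)$. By Equation 12, its nearest net point has either $\|\nabla\ell\|>R^5$ or $\ell\ge\ell(\vartheta_0)-2$. The latter event has probability at most $e\,\alpha\le CR^{-a}$. The union bound gives a total probability of at most $C/R$. Summing over dyadic $R$ completes the proof. ∎

From now on, $\hat\vartheta$ is the ML estimate, or any estimate with $\ell(\hat\vartheta)\ge\ell(\vartheta_0)$. We claim that

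$$\zeta(\hat\vartheta)=O_p(1)\quad\Longrightarrow\quad\ell(\hat\vartheta)+\log\tilde\Omega(\hat\rho)=\ell(\vartheta_0)+\log\tilde\Omega(\rho_0)+O_p(1). \tag{13}$$

Equation 12 at $\vartheta_0$, with $E\|\nabla\ell(\vartheta_0)\|^2\le K$, bounds the difference of the log-likelihoods. If $\zeta(\hat\vartheta)\le R$, then $V_0/R\preceq\hat V\preceq RV_0$, so the fixed effect determinants are comparable. Moreover, the unit ball of $\|H_{\hat\rho}(\cdot)\|_F$ around $\hat\rho$ lies in the ball of radius $2R$ of $\|H_{\rho_0}(\cdot)\|_F$ around $\rho_0$. The reverse inclusion holds with radius $2R^2$. Thus $v(\hat\rho)/v(\rho_0)$ is bounded above and below in terms of $R$, which proves the claim.

### 4.3 Summary

Theorem 1, Section 4.1, Lemma 3, and Equation 13 give the following result.

**Theorem 2.** *Assume (P), $A(\rho_0)\succeq I/M$, and $J_{\rm eff}\ge84K$. Then*

$$-2\log f(y)=-2\log f(y|\hat\vartheta)+\log|I+X'\hat V^{-1}X|+\log|A(\hat\rho)|-2\log\omega(\hat\rho)+O_p(1).$$

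## 5 BIC for Nested and Crossed Models

Let the observations be grouped into cells indexed by $h$-tuples of integers. Each grouping factor $l$ corresponds to a distinct nonempty set $F_l\subset\{1,\ldots,h\}$. Two cells lie in the same cluster of factor $l$ when their coordinates in $F_l$ agree. For example, $\{1\}\subset\{1,2\}$ describes classes within schools, and $\{1\},\{2\}$ describes subjects crossed with items.

Cell $j$ has an $n_j\times q$ covariate matrix $Z_j$. Factor $l$ has $J_l$ clusters and carries random effects on $q_l$ of the $q$ columns, selected by a $q\times q_l$ matrix $U_l$. We allow imbalance up to an integer factor $\kappa$.

**(B)** There are integers $a_i\ge2$ and a number $n$ such that:

- The set of cells contains the grid $\prod_i\{1,\ldots,a_i\}$ and is contained in $\prod_i\{1,\ldots,\kappa a_i\}$.
- Each $n_j$, and each eigenvalue of each $Z_j'Z_j$, lies in $[n/\kappa,\kappa n]$.
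- The full random effect design matrix has rank at most $(1-1/\kappa)N$.

We also assume $\sigma_0^2\ge1/M$. Constants may now depend on $\kappa$, $h$, and $q$. Define

$$\Gamma_l=\frac{\sigma^2J_l}{N}I_q+\sum_{k:\,F_k\supseteq F_l}\frac{J_l}{J_k}U_k\Psi_kU_k',\qquad\Phi_l=(U_l'\Gamma_l^{-1}U_l)^{-1},\qquad q_l^*=\frac{q_l(q_l+1)}2.$$

### 5.1 Information Matrix of Random Effect Parameters

Write a direction as $\delta=(\delta_\sigma,(\Delta_l)_l)$. Put $x_0=\lvert\delta_\sigma\rvert/\sigma^2$ and

$$x_l=\|\Phi_l^{-1/2}\Delta_l\Phi_l^{-1/2}\|_F=\|\Gamma_l^{-1/2}U_l\Delta_lU_l'\Gamma_l^{-1/2}\|_F.$$

We show that, for every $\rho\in\mathcal P$,

$$\|H_\rho(\delta)\|_F^2\asymp Nx_0^2+\sum_lJ_lx_l^2,\qquad\|H_\rho(\delta)\|\le C\Big(x_0+\sum_lx_l\Big). \tag{14}$$

On the orthogonal complement of the random effect design, $H_\rho(\delta)$ equals $(\delta_\sigma/\sigma^2)I$. Thus $\|H_\rho(\delta)\|_F^2\ge Nx_0^2/\kappa$. The residual contribution $\delta_\sigma V^{-1}$ has spectral norm at most $x_0$ and squared Frobenius norm at most $Nx_0^2$. By the triangle inequality, it suffices to treat $\delta_\sigma=0$.

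Let $M_l$ be the matrix indicating which pairs of cells share a cluster of factor $l$. The nonzero eigenvalues of $H_\rho(\delta)$ are those of $W^{-1/2}(\sum_lM_l\otimes U_l\Delta_lU_l')W^{-1/2}$, where

$$W=\sigma^2\operatorname{diag}\{(Z_j'Z_j)^{-1}\}+\sum_lM_l\otimes U_l\Psi_lU_l'.$$

We now use the monotonicity noted in Section 2. Replacing $(Z_j'Z_j)^{-1}$ by $I/n$ changes the norms by bounded factors. The norms then lie between those for the two complete grids in (B). These grids have comparable $J_l$ and $\Gamma_l$, so it suffices to treat a complete grid with sides $a_i$.

On a complete grid, let $m_l$ be the number of cells per cluster. The usual analysis of variance decomposition gives $M_l=m_l\sum_{S\subseteq F_l}P_S$. The $P_S$ are mutually orthogonal projections of rank $\nu_S=\prod_{i\in S}(a_i-1)$. The matrix of interest therefore splits into $\nu_S$ copies of each block

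$$W_S^{-1/2}\Big(\sum_{l:\,F_l\supseteq S}m_lU_l\Delta_lU_l'\Big)W_S^{-1/2},\qquad W_S=\frac{\sigma^2}nI+\sum_{l:\,F_l\supseteq S}m_lU_l\Psi_lU_l'.$$

For $S\subseteq F_l$, we have $W_S\succeq W_{F_l}=m_l\Gamma_l$. Each block thus has Frobenius norm at most $\sum_{l:F_l\supseteq S}x_l$. Since $\sum_{S\subseteq F_l}\nu_S=J_l$, both upper bounds in Equation 14 follow.

For the lower bound, the block $S=F_l$ has Frobenius norm at least $x_l-\sum_{k:F_k\supsetneq F_l}x_k$, and its multiplicity is at least $2^{-h}J_l$. Because $J_l\le J_k$ for these $k$,

$$\sqrt{J_l}\,x_l\le2^{h/2}\|H_\rho(\delta)\|_F+\sum_{k:\,F_k\supsetneq F_l}\sqrt{J_k}\,x_k.$$

Induction from the finest factors completes the proof of Equation 14.

Equation 14 implies $J_{\rm eff}\ge c\min_lJ_l$. It also implies $A(\rho_0)\succeq cI$, since $\Gamma_l\preceq CI$ at $\rho_0$.

The map $\Delta\mapsto\Phi_l^{-1/2}\Delta\Phi_l^{-1/2}$ preserves the semidefinite cone and has Jacobian $|\Phi_l|^{-(q_l+1)/2}$. Hence the directions with $\delta_\sigma\ge0$ and all $\Delta_l\succeq0$ fill a fixed fraction of the ellipsoid $Nx_0^2+\sum J_lx_l^2\le1$. All these directions lie in $\mathcal P-\rho$, so

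$$v(\rho)\asymp\sigma^2N^{-1/2}\prod_lJ_l^{-q_l^*/2}|\Phi_l|^{(q_l+1)/2}. \tag{15}$$

### 5.2 Summary

When $\zeta(\hat\vartheta)=O_p(1)$, we have $\log\hat\sigma^2=O_p(1)$, because $\hat\sigma^2/\sigma_0^2$ is an eigenvalue of $V_0^{-1}\hat V$. Theorem 2 and Equations 10 and 15 therefore give a closed form.

**Theorem 3.** *Assume (P) and (B). There is a constant $J_*$ such that, whenever $\min_lJ_l\ge J_*$, we have $-2\log f(y)=\mathrm{BIC}_U+O_p(1)$, where*

$$\mathrm{BIC}_U=-2\log f(y|\hat\vartheta)+\log|I+X'\hat V^{-1}X|+\log N+\sum_l\big\{q_l^*\log J_l-(q_l+1)\log|\hat\Phi_l|\big\}.$$

The subscript $U$ stands for "uniform." The matrices $\Psi_l$ may have any rank and arbitrarily small eigenvalues.

## 6 BIC for a Two-Level Nested Model with Few Clusters

We now take $h=1$ and a single factor with $q$ random effects, so that $\Phi=\Gamma=\Psi+(\sigma^2/\bar n)I$. In addition to (B), assume $\nu=N-Jq>p$.

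Let $B_j=(Z_j'Z_j)^{-1}Z_j'X_j$. Each entry of $B_j$, viewed as a function of $j$, is a vector in $\mathbb R^J$. Let $m$ be the dimension of the span of these vectors. When every within-cluster covariate has a random slope, $m$ is the number of linearly independent cluster-level regressors, including the constant.

By Theorem 3, it remains to consider $J<J_*$. The data are equivalent to the independent vectors

$$u_j=(Z_j'Z_j)^{-1}Z_j'y_j\sim N(B_j\beta,W_j),\qquad e\sim N(E\beta,\sigma^2I_\nu).$$

Here $W_j=\Psi+\sigma^2(Z_j'Z_j)^{-1}\asymp\Gamma$, the vector $e$ collects the within-cluster residual contrasts, and $E$ is a fixed $\nu\times p$ matrix. An orthogonal transformation of the index $j$ turns the $B_j$ into matrices $\tilde B_j$ that vanish for $j>m$. Let $\tilde B$ stack the first $m$ of them. Then

$$X'V^{-1}X\asymp E'E/\sigma^2+\tilde B'(I_m\otimes\Gamma^{-1})\tilde B. \tag{16}$$

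Below, $\Gamma_0$ is the true value of $\Gamma$, and $G=\Gamma_0^{-1/2}\Gamma\Gamma_0^{-1/2}$.

### 6.1 The Penalty Term

We use the fact that

$$\int_{G\succeq0}|I+G|^{-a}\,dG<\infty\quad\text{if and only if}\quad a>q. \tag{17}$$

In eigenvalue coordinates, the Jacobian is $\prod_{i<k}\lvert\gamma_i-\gamma_k\rvert\le\prod_i(1+\gamma_i)^{q-1}$, which proves sufficiency. Letting one eigenvalue grow while the others stay bounded proves necessity.

By Equation 5, it suffices to bound the integral of $w_{\rho_0}$ over $\mathcal D_\varepsilon(\rho_0)$ with $\varepsilon=1/(2M)$. On this set, $\sigma^2\asymp1$ and $G\succeq I/2$. Adding the divergences of the independent parts gives

$$D\ge c\nu(\sigma^2-\sigma_0^2)^2+\tfrac J2\log|G|-C.$$

With $C_0=I+E'E$, Equation 16 gives

$$|I+X'V^{-1}X|\asymp|C_0|\,|\Gamma|^{-m}\,|I_m\otimes\Gamma+\tilde BC_0^{-1}\tilde B'|\ge c\,|G|^{-m}\,|I+X'V_0^{-1}X|,$$

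because the last determinant in the middle expression increases with $\Gamma$. Changing variables from $\Psi$ to $G$, we obtain

$$\Omega(\rho_0)\le C\,|I+X'V_0^{-1}X|^{-1/2}N^{-1/2}|\Gamma_0|^{(q+1)/2}\int_{G\succeq I/2}|G|^{-(J-m)/2}\,dG.$$

If $J>2q+m$, the integral is finite by Equation 17. Equations 11 and 15 then show that $\Omega(\rho_0)\asymp\tilde\Omega(\rho_0)$.

### 6.2 The ML Estimate

Suppose $J\ge q+m$. Center $u_j$ and $e$ at their true means, and let $\tilde u_j$ be the transformed $u_j$. Split $e=e_1+e_2$ into its components in and orthogonal to the column space of $E$. Put

$$b=\beta-\beta_0,\qquad x=\frac{\|e_2\|^2}{\nu\sigma^2},\qquad S=\sum_{j>m}\Gamma_0^{-1/2}\tilde u_j\tilde u_j'\Gamma_0^{-1/2}.$$

Let $x_*$ be the value of $x$ at $\sigma_0^2$. Then $\nu x_*$ is chi-square with at least $\nu-p\ge1$ degrees of freedom, so $\nu(x_*-1-\log x_*)=O_p(1)$. Using $W_j\asymp\Gamma$ and $J<J_*$, we obtain

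$$\begin{aligned}-2\{\ell(\vartheta)-\ell(\vartheta_0)\}\ge{}&\nu(x-1-\log x)+\frac{\|e_1-Eb\|^2}{\sigma^2}+\big\{J\log|G|+c\operatorname{tr}(G^{-1}S)\big\}\\&+c\sum_{j\le m}\|\Gamma^{-1/2}(\tilde u_j-\tilde B_jb)\|^2-O_p(1),\end{aligned}$$

where the last term does not depend on $\vartheta$.

The vectors $\Gamma_0^{-1/2}\tilde u_j$ are jointly normal, with covariance matrix between $cI$ and $CI$. Since $J-m\ge q$, it follows that $\|S^{-1}\|=O_p(1)$. For $\lambda>0$, the function $J\log\gamma+\lambda/\gamma$ is bounded below and tends to infinity as $\gamma\to0$ or $\gamma\to\infty$. All the other terms depending on $\vartheta$ are nonnegative.

Thus $\ell(\vartheta)\ge\ell(\vartheta_0)$ forces each of

$$\|G\|,\quad\|G^{-1}\|,\quad\sqrt\nu\,\log(\sigma^2/\sigma_0^2),\quad\|Eb\|,\quad\|\Gamma_0^{-1/2}\tilde B_jb\|$$

to be $O_p(1)$. By Equations 14 and 16, $\zeta(\hat\vartheta)=O_p(1)$. Hence Equation 13 applies.

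### 6.3 Failure at the Threshold

Fix $J=2q+m$ and let the common cluster size $n$ tend to infinity. Take $Z_j'Z_j=nI$ and $X_j=Z_j(x_j'\otimes I_q)$, where $x_j\in\mathbb R^m$ and $\sum_jx_jx_j'=I_m$. Let $\Psi_0=0$ and $\sigma_0^2=1$. Then $X'V^{-1}X=I_m\otimes\Gamma^{-1}$. With $q^*=q(q+1)/2$, Equation 15 gives

$$\tilde\Omega(\rho_0)\asymp N^{-1/2}n^{-q^*-mq/2}.$$

Restrict Equation 1 to $0\le\sigma^2-1\le N^{-1/2}$ and $\Psi=G/n$, where now $G\succeq0$ and $\|G\|_F\le n/2$. On this set,

$$D\le C+\tfrac J2\log|I+G|,\qquad|I+X'V^{-1}X|\le Cn^{mq}|I+G|^{-m}.$$

Therefore

$$\frac{\Omega(\rho_0)}{\tilde\Omega(\rho_0)}\ge c\int_{G\succeq0,\ \|G\|_F\le n/2}|I+G|^{-q}\,dG\longrightarrow\infty.$$

By Theorem 1 and Section 6.2, $\mathrm{BIC}_U+2\log f(y)\to\infty$ in probability.

### 6.4 Summary

Theorems 1 and 3 and Sections 6.1–6.3 prove the following result.

**Theorem 4.** *Consider a two-level model satisfying (P), (B), and $N>Jq+p$. If $J>2q+m$, then*

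$$\begin{aligned}-2\log f(y)={}&-2\log f(y|\hat\vartheta)+\log|I+X'\hat V^{-1}X|+\log N+q^*\log J\\&-(q+1)\log\Big|\hat\Psi+\frac{\hat\sigma^2}{\bar n}I\Big|+O_p(1).\end{aligned}$$

*For every $q\ge1$ and $m\ge0$, there are balanced designs with $J=2q+m$ for which this expansion is false.*

For example, consider a random intercept, one random slope, and one between-cluster covariate. Here $q=m=2$, so seven clusters suffice.

Theorem 4 also describes redundant and nearly redundant random effects. Suppose the eigenvalues of $\Psi_0$ are of order $\bar n^{-\alpha_i}$, with $\alpha_i\in[0,\infty]$. By Equation 13, the covariance parameters contribute

$$(q^*+1)\log J+\Big\{1+(q+1)\sum_{i=1}^q\min(\alpha_i,1)\Big\}\log\bar n+O_p(1).$$

With $q_1$ eigenvalues of order one and $q_2$ equal to zero, the coefficient of $\log\bar n$ is $1+q_1q_2+q_2(q_2+1)$. This recovers both covariance penalties of Cho et al. (2022). Every intermediate real value also occurs, so no integer coefficient is uniformly accurate.

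## 7 Summary and Discussion

Theorem 1 gives a penalized deviance that approximates $-2\log f(y)$ with a uniformly bounded error for every linear mixed model. Theorems 2–4 replace its integral penalty by quantities available from a single ML fit.

The replacement requires a condition on the design, even when the number of clusters and all cluster sizes diverge. Consider a random intercept model with $p=0$, intercept variance $\tau_0^2=0$, and $\sigma_0^2=1$. Take one cluster of size $n^3$ and $n$ clusters of size $n$. Then $\log|A(\rho_0)|=\log N+6\log n+O(1)$. On the set $0\le\sigma^2-1\le N^{-1/2}$, $0\le\tau^2\le n^{-3/2}$, we have $D\le C+\frac12\log(1+n^3\tau^2)$. Integration gives

$$-2\log\Omega(\rho_0)\le\log N+\tfrac92\log n+O(1).$$

The information determinant thus overstates the correct penalty by at least $\frac32\log n-O(1)$, while Theorem 1 still applies.

The results have several limits. They concern models that contain the true distribution, possibly with redundant fixed or random effects. The prior density must be bounded above and below near the true parameter, which excludes inverse Wishart priors near singular matrices. The constants in the remainders are not calibrated for small samples, and we do not claim that $84K$ is optimal. Covariance structures that are nonlinear in their parameters, such as autoregressive errors, are not covered.

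## References

Barron, A. R. (1998). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. In *Bayesian statistics 6* (pp. 27–52). Oxford University Press.

Cho, S.-J., Wu, H., & Naveiras, M. (2022). *The effective sample size in Bayesian information criterion for level-specific fixed and random effects selection in a two-level nested model.* arXiv:2206.11880.

Delattre, M., Lavielle, M., & Poursat, M.-A. (2014). A note on BIC in mixed-effects models. *Electronic Journal of Statistics, 8*, 456–475.

Drton, M., & Plummer, M. (2017). A Bayesian information criterion for singular models. *Journal of the Royal Statistical Society, Series B, 79*, 323–380.

Ekvall, K. O., & Bottai, M. (2025). *Uniform inference in linear mixed models.* arXiv:2507.19633.

Ghosal, S., Ghosh, J. K., & van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Annals of Statistics, 28*, 500–531.

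Ibragimov, I. A., & Has'minskii, R. Z. (1981). *Statistical estimation: Asymptotic theory.* Springer.

Janson, S. (1997). *Gaussian Hilbert spaces.* Cambridge University Press.

Jiang, J., Wand, M. P., & Ghosh, S. (2024). *Precise asymptotics for linear mixed models with crossed random effects.* arXiv:2409.05066.

Jones, R. H. (2011). Bayesian information criterion for longitudinal and clustered data. *Statistics in Medicine, 30*, 3050–3056.

Lyu, Z., Sisson, S. A., & Welsh, A. H. (2024). *Increasing dimension asymptotics for two-way crossed mixed effect models.* arXiv:2401.06446.

Pauler, D. K. (1998). The Schwarz criterion and related methods for normal linear models. *Biometrika, 85*, 13–27.

Pauler, D. K., Wakefield, J. C., & Kass, R. E. (1999). Bayes factors and approximations for variance component models. *Journal of the American Statistical Association, 94*, 1242–1253.

Ramirez, D. J., Melchor Hernandez, A., Ramírez, I. C., & Pericchi, L. R. (2026). *A modified Bayesian criterion for model selection in mixed and hierarchical frameworks.* arXiv:2601.01190.

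Schwarz, G. (1978). Estimating the dimension of a model. *Annals of Statistics, 6*, 461–464.

Shedden, M., & Ekvall, K. O. (2026). *Near-boundary asymptotics for profile score statistics.* arXiv:2610.33912.

Shen, N., & González, B. (2021). *Bayesian information criterion for linear mixed-effects models.* arXiv:2104.14725.

van de Geer, S. (2000). *Empirical processes in M-estimation.* Cambridge University Press.

Watanabe, S. (2009). *Algebraic geometry and statistical learning theory.* Cambridge University Press.
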